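\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#3}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbf S}
\newcommand{\bH}{\mathbf H}
\newcommand{\bU}{\mathbf U}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Serre's uniformity for unitary type]{On Serre's uniformity problem for abelian varieties of unitary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

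\subjclass[2020]{11G10, 11F80, 14G35}
\keywords{abelian varieties, Galois representations, ball quotients, Bombieri--Lang conjecture}

\begin{abstract}
We study Serre's uniformity problem for abelian varieties whose endomorphism ring is the ring of integers of a CM field. We assume the weak Bombieri--Lang conjecture, of which proofs have recently been announced. For the abelian varieties parametrized by a complex ball of odd dimension at least $3$, we prove that the adelic Galois image meets the special unitary group in a subgroup of bounded index. The bound depends only on the CM field, the dimension and the degree of the field of definition. For balls of even dimension, and for every coprime signature over an imaginary quadratic field, we prove the same statement away from the large primes which are ramified or of non-semistable reduction.
\end{abstract}

\maketitle

\section*{Introduction}

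The Galois representation on the torsion points of an elliptic curve without complex multiplication has open image \cite{Ser72}. Serre asked whether the primes at which it fails to be surjective can be bounded independently of the curve. Over $\Q$ the hard case is that of the rational points of the modular curves $X_{ns}^+(p)$. This was the motivation for the study of the automorphisms of non-split Cartan curves in \cite{Dose} and \cite{DLM}. Here we consider the same question for abelian varieties whose monodromy group has arbitrarily large rank.

We work under the following hypothesis, the weak Bombieri--Lang conjecture.

\begin{namedtheorem}[Hypothesis (BL)]
The rational points of a variety of general type and positive dimension over a number field are not Zariski dense.
\end{namedtheorem}

Proofs of (BL) have been announced by Alp\"oge with a collaborator and by OpenAI, and their Lean formalizations have been checked independently (see \cite[Section 1.4]{Tur} and \cite[Section 1]{BMV}). They are not yet published, so we keep (BL) as an assumption. The first announcement includes a positive answer to Serre's question for elliptic curves, and Turcas \cite{Tur} has deduced such an answer from (BL) alone. In higher dimension, Cadoret and Tamagawa \cite{CT} prove uniform bounds at a fixed prime in families over a curve. The relations among several uniformity conjectures on endomorphisms, isogenies and torsion are studied in \cite{Rem} and \cite{OSZ}.

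Fix a CM field $E$ and an integer $n\ge 3$. Let $A$ be an abelian variety of dimension $n[E:\Q]/2$ over a number field $K\subset\C$, with
$$\End_K(A)=\End_{\overline K}(A)=\cO_E.$$
For an embedding $\tau:E\to\C$, let $r_\tau$ be the multiplicity of $\tau$ in $\Lie A_\C$, so that $r_\tau+r_{\overline\tau}=n$. We say that $A$ is
\begin{itemize}
\item of \textit{ball type} if $\{r_\tau,r_{\overline\tau}\}$ equals $\{1,n-1\}$ for one pair $\{\tau,\overline\tau\}$ and equals $\{0,n\}$ for the other pairs;
\item of \textit{coprime type} if $E$ is imaginary quadratic and $\gcd(r_\tau,n)=1$.
\end{itemize}
The varieties of ball type are parametrized by quotients of the complex ball of dimension $n-1$.

A polarization makes $V=H_1(A(\C),\Q)$ a skew-hermitian space over $E$. Let $\bS$ be its special unitary group, viewed as a group over $\Q$. For a prime $l$, let $S_l$ be the stabilizer of the Tate module $T_lA$ in $\bS(\Q_l)$. For a set of primes $P$, let $\rho_P$ be the representation of $G_K=\mathrm{Gal}(\overline K/K)$ on $\prod_{l\in P}T_lA$, and put
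$$i(A,P)=\Big[\prod_{l\in P}S_l\ :\ \rho_P(G_K)\cap\prod_{l\in P}S_l\Big].$$
We write $i(A)$ when $P$ is the set of all primes. We prove the following.

\begin{namedtheorem}[Theorem \ref{even}]
Assume \textnormal{(BL)} and let $n$ be even. For every $d$ there is a constant $C=C(E,n,d)$ such that $i(A)\le C$ for every $A$ of ball type over a number field of degree at most $d$.
\end{namedtheorem}

\begin{namedtheorem}[Theorem \ref{coprime}]
Assume \textnormal{(BL)}. For every $d$ there is a constant $C=C(E,n,d)$ with the following property. Let $A$ be of ball type or of coprime type over a number field $K$ of degree at most $d$. Let $P$ be the set of primes unramified in $K$ above which $A$ is semistable. Then $i(A,P)\le C$. If $A$ is semistable everywhere, then $i(A)$ is bounded in terms of $E$, $n$ and $K$.
\end{namedtheorem}

Theorem \ref{even} imposes no condition on the height or the reduction of $A$, nor on the discriminant of $K$. It applies, for instance, to the Jacobians of the curves $y^3=f(x)$ with $f$ squarefree of degree $5$, whenever the endomorphism ring is $\Z[\zeta_3]$. Under the same condition, Theorem \ref{coprime} applies to Picard curves and to every degree $3m+2\ge5$, where the signature is $(2m+1,m)$.

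The starting idea comes from \cite{Tur}: a small Galois image produces too many principally polarized abelian varieties over a single field. We replace the explicit constructions of that paper by a volume computation which works in every dimension. This controls the algebra generated by the Galois image. It does not control the image itself, since $\mathrm{SL}_n$ has many irreducible subgroups. To exclude them, we apply the same argument to the abelian varieties attached to exterior powers of $V$, which go back to Satake \cite{Sat}.

The constants are ineffective, and we obtain nothing on the expected bound $37$ for elliptic curves over $\Q$. Moreover, for odd $n$ the group $\mathrm{SO}_n$ is irreducible on all exterior powers. We can exclude it only at the primes allowed in Theorem \ref{coprime}, so the analogue of Theorem \ref{even} for odd $n$ is not proved here.

Throughout the paper we assume (BL). From Section \ref{secExt} on, the words \textit{bounded} and \textit{large} refer to constants depending only on $E$, $n$ and $d$, unless we say otherwise.

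\section{Principal polarizations in an isogeny class}

\begin{prop}\label{count}
For all $g$ and $d$ there is a constant $U$ with the following property. Let $[K:\Q]\le d$, and let $B_1,\dots,B_h$ be principally polarized abelian varieties of dimension $g$ over $K$, pairwise non-isomorphic over $\overline K$. If for every prime their Tate modules are isomorphic as $G_K$-modules, then $h\le U$.
\end{prop}
\begin{proof}
(Following \cite[Lemmas 2.2 and 2.4]{Tur}). Fix a prime $N>12g$. Every positive-dimensional subvariety of the moduli space $\mathcal A_g(N)$ with full level $N$ structure is of general type \cite[Theorem 1.4]{Bru}. By \cite[Theorem 1.7]{AV} and \cite{Abr}, Hypothesis (BL) then bounds $\#\mathcal A_g(N)(L)$ in terms of $[L:\Q]$. The varieties $B_i$ give $h$ distinct points over the field $L=K(B_1[N])$, whose degree is bounded in terms of $g$ and $d$.
\end{proof}

For a $\Z_l$-lattice $M$ with a non-degenerate integral bilinear form, we write $\disc M$ for the index of $M$ in its dual. It is a power of $l$, and it is divisible by the discriminant of every orthogonal direct summand of $M$.

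\begin{lem}\label{volume}
Let $(D,\dagger)$ be a semisimple $\Q_l$-algebra with involution, of dimension at most $m$, and let $\bU=\{x:xx^\dagger=1\}$. Fix a Haar measure on $\Lie\bU$ and the corresponding measure on $\bU(\Q_l)$. For a $\dagger$-stable order $\cO\subset D$, put $\cO^-=\{x\in\cO:x^\dagger=-x\}$. Then the ratio $\vol\bU(\cO)/\vol\cO^-$ lies between two positive constants depending only on $m$.
\end{lem}
\begin{proof}
If $l$ is odd, the equation $xx^\dagger=1$ defines a smooth group scheme over $\Z_l$ with Lie algebra $\cO^-$. Let $\delta$ be its relative dimension. The ratio equals $l^{-\delta}$ times the number of its $\F_l$-points. This number lies between $(l-1)^\delta$ and $\kappa(l+1)^\delta$, where $\kappa$ is the number of components of the special fibre, and B\'ezout's theorem bounds $\kappa$. If $l=2$, the exponential is a measure-preserving bijection from $4\cO^-$ to $\bU(\cO)\cap(1+4\cO)$, a subgroup of index at most $4^m$.
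\end{proof}

We say that a semisimple $\Q$-algebra $D$ is \textit{unramified at} $l$ if $D_l=D\otimes\Q_l$ is a product of matrix algebras over unramified extensions of $\Q_l$.

\begin{prop}\label{disc}
Let $B$ be an abelian variety of dimension $g$ over a number field $K$ of degree at most $d$, with all its endomorphisms defined over $K$, and let $D=\End(B)\otimes\Q$. Let $T\subset V_lB$ be a $G_K$-stable lattice. Let $\cO_T$ be the order $\{x\in D_l:xT\subset T\}$, with the form $\tr(xy\mid V_lB)$. Then $\disc\cO_T$ is bounded in terms of $g$, $d$ and $l$. It equals $1$ if $D$ is unramified at $l$ and $l$ exceeds a constant depending on $g$ and $d$.
\end{prop}
\begin{proof}
We use a version of Zarhin's trick. Let $\psi$ be a Riemann form on $H=H_1(B(\C),\Q)$. Let $\Lambda\subset H$ be a lattice whose completions $\Lambda_q$ are $G_K$-stable, with $\Lambda_l=T$. Let $Q$ be the root lattice $E_8$. For every prime $q$ we can write $Q\otimes\Z_q=X_q\oplus Y_q$ with $X_q$ and $Y_q$ totally isotropic. The lattices
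$$\widetilde\Lambda_q=(\Lambda_q\otimes X_q)\oplus(\Lambda_q^\vee\otimes Y_q)$$
are $G_K$-stable and self-dual for the product of the two forms. They equal $\Lambda_q\otimes Q$ for almost all $q$. Hence they define a lattice $\widetilde\Lambda\subset H\otimes Q$ and a principally polarized abelian variety over $K$ isogenous to $B^8$.

Let $\dagger$ be its Rosati involution on $M_8(D)$, and let $\bU=\{x:xx^\dagger=1\}$. Let $\mathcal K$ be the stabilizer of $\widetilde\Lambda$ in $\bU(\mathbb A_f)$. For $u\in\bU(\mathbb A_f)$, the lattice $u\widetilde\Lambda$ defines a principally polarized abelian variety over $K$. Its Tate modules do not depend on $u$ up to isomorphism, since $u$ commutes with $G_K$. Two of these varieties are isomorphic over $\overline K$ exactly when they come from the same class in $\bU(\Q)\backslash\bU(\mathbb A_f)/\mathcal K$. By Proposition \ref{count} there are at most $U$ classes, with $U$ depending on $g$ and $d$.

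The group $\bU(\mathbb R)$ is compact, so $\bU(\Q)$ is discrete in $\bU(\mathbb A_f)$, and its covolume is at most $U\vol\mathcal K$. Let $M$ be Minkowski's bound for the order of a finite subgroup of $\GL_{16g}(\Q)$. Any compact open subgroup $\mathcal K'$ meets $\bU(\Q)$ in at most $M$ elements, so the covolume is at least $\vol\mathcal K'/M$. Therefore
\begin{equation}\label{mass}
\vol\mathcal K'\le UM\vol\mathcal K .
\end{equation}

Let $\cO\subset M_8(D_l)$ be the order preserving $\widetilde\Lambda_l$. It is $\dagger$-stable, and it contains the projection $\varepsilon$ onto $T\otimes X_l$, which satisfies $\varepsilon^\dagger=1-\varepsilon$. The existence of such an idempotent implies that $M_8(D_l)$ has a $\dagger$-stable maximal order $\cO'$. This is clear for a pair of simple factors exchanged by $\dagger$. On a simple factor preserved by $\dagger$, the involution is adjoint to a hyperbolic form over a division algebra. There we take the endomorphisms of the lattice spanned by a hyperbolic basis over the unique maximal order of the division algebra.

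We apply (\ref{mass}) to the group obtained from $\mathcal K$ by replacing the factor $\bU(\cO)$ with $\bU(\cO')$. We equip $M_8(D_l)$ with the trace form of $V_lB\otimes Q$. The volume of a lattice is proportional to its discriminant to the power $-1/2$, so Lemma \ref{volume} gives
$$\disc\cO^-\le c(g,d)\cdot\disc\cO'^-.$$
As $\cO'$ is maximal, $\disc\cO'^-$ is bounded in terms of $g$ and $l$. If $l>16g$ and $D$ is unramified at $l$, then $\cO'$ is unimodular and $\cO'^-$ is an orthogonal summand of it. In that case $\disc\cO^-\le c(g,d)$, which forces $\disc\cO^-=1$ for $l>c(g,d)$.

Finally, decompose $\cO$ into blocks by means of $\varepsilon$ and $1-\varepsilon$. This shows that $\{x-x^\dagger:x\in\varepsilon\cO\varepsilon\}$ is an orthogonal summand of $\cO^-$. It is isometric to $\varepsilon\cO\varepsilon=M_4(\cO_T)$ with twice the trace form. The upper left corner $\cO_T$ is an orthogonal summand of $M_4(\cO_T)$. Hence $\disc\cO_T$ divides $\disc\cO^-$.
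\end{proof}

\begin{cor}\label{algebra}
In the situation of Proposition \ref{disc}, let $L/\Q_l$ be a finite extension. Let $W$ be a $G_K$-stable $\cO_L$-lattice in an absolutely irreducible subrepresentation of $V_lB\otimes L$. Then the $\cO_L$-algebra generated by $G_K$ in $\End(W)$ contains $l^c\End(W)$, where $c$ depends only on $g$, $d$ and $l$. We can take $c=0$ if $D$ is unramified at $l$ and $l$ exceeds a constant depending on $g$ and $d$.
\end{cor}
\begin{proof}
(Compare \cite{OSZ}). Let $R$ be the $\Z_l$-algebra generated by $G_K$ in $\End(V_lB)\cong V_l(B^{2g})$. By Faltings' theorem \cite{Fal}, $V_l(B^{2g})$ is semisimple and its commutant is $M_{2g}(D_l)$. So there is a stable lattice of the form $T=R\oplus T'$, and $\cO_T=\End_R(T)$. The corner $\End_R(R)=R^{\mathrm{op}}$ is an orthogonal summand of $\cO_T$. By Proposition \ref{disc} applied to $B^{2g}$, the discriminant of $R$ for the regular trace form is $l^c$, with $c$ as in the statement.

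Put $R_L=R\otimes\cO_L$. The algebra $\End(W)\otimes L$ is a direct factor of $R\otimes L$. The product of $\End(W)$ with the projection of $R_L$ to the complementary factor is an order containing $R_L$. Every such order lies in the dual lattice of $R_L$, hence in $l^{-c}R_L$.
\end{proof}

\section{Abelian varieties attached to exterior powers}\label{secExt}

We begin with a criterion for a Lie algebra to be large.

\begin{lem}\label{lie}
Work over an algebraically closed field of characteristic $0$, with vector spaces $W,W_1,\dots,W_e$ of dimension $n\ge3$.
\begin{enumerate}
\item Let $\mathfrak h\subset\mathfrak{gl}(W)$ act irreducibly. If $\mathfrak h$ contains, up to adding a scalar, an idempotent of rank prime to $n$, then $\mathfrak h\supset\mathfrak{sl}(W)$.
\item Let $n$ be even, and let $\mathfrak h\subset\mathfrak{gl}(W)$ act irreducibly on $\bigwedge^jW$ for $0<j<n$. Then $\mathfrak h\supset\mathfrak{sl}(W)$.
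\item Let $\mathfrak h\subset\prod\mathfrak{sl}(W_i)$ surject onto every factor. Suppose it acts irreducibly on $W_i\otimes W_j$ and on $W_i\otimes W_j^\vee$ for $i\ne j$. Then $\mathfrak h=\prod\mathfrak{sl}(W_i)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is due to Serre \cite[Proposition 5]{Ser67}.

For (2) we may assume that $\mathfrak h$ is semisimple. Let $\mathfrak b$ be a Borel subalgebra with nilradical $\mathfrak n$. A $\mathfrak b$-stable subspace of dimension $j$ gives a highest weight line in $\bigwedge^jW$. Hence there is exactly one such subspace $F_j$ for every $j$. If $\mathfrak n$ acted trivially on $F_{j+1}/F_{j-1}$, a Cartan subalgebra would split this quotient, and $F_j$ would not be unique. So a general element of $\mathfrak n$ acts non-trivially on all these quotients, which means that it has a single Jordan block. The semisimple subalgebras of $\mathfrak{sl}_n$ containing such an element are listed in \cite[Theorem 11.6]{Katz}. They are $\mathfrak{sl}_n$, $\mathfrak{sl}_2$ acting by $\mathrm{Sym}^{n-1}$, $\mathfrak{sp}_n$ for even $n$, $\mathfrak{so}_n$ for odd $n$, and $\mathfrak g_2$ for $n=7$. For even $n\ge4$, the proper subalgebras in this list preserve a symplectic form, so they are reducible on $\bigwedge^2W$.

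For (3), the algebra $\mathfrak h$ is semisimple. If it is a proper subalgebra, two of its projections have the same kernel. Then $W_i$ is isomorphic to $W_j$ or to $W_j^\vee$, and one of the two tensor products has a non-zero invariant vector.
\end{proof}

Let $A$ be of ball type or of coprime type. Let $\widetilde E$ be the Galois closure of $E$, which is a CM field. Let $\Phi$ contain one embedding $E\to\widetilde E$ from every conjugate pair. For $\tau\in\Phi$ put $W_\tau=V\otimes_{E,\tau}\widetilde E$, so that $\bS_{\widetilde E}=\prod_{\tau\in\Phi}\mathrm{SL}(W_\tau)$.

\begin{lem}\label{hodge}
The derived group of the Mumford--Tate group of $A$ is $\bS$.
\end{lem}
\begin{proof}
(Following \cite{Rib}). The derived group is contained in $\bS$. Every $W_\tau$ is absolutely irreducible, because $\End(A)\otimes\Q=E$. Some Galois conjugate of the Hodge cocharacter acts on $W_\tau$ with two weights of coprime multiplicities, and by scalars on the spaces $W_{\tau'}$ with $\tau'\ne\tau$ in $\Phi$. By Lemma \ref{lie}(1), the Lie algebra of the derived group surjects onto $\mathfrak{sl}(W_\tau)$. Taking brackets with this cocharacter, we find a non-zero element supported on the factor $\mathfrak{sl}(W_\tau)$. Hence the Lie algebra contains that factor.
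\end{proof}

If $A$ is of ball type, we call \textit{admissible} the representations
$$N=\bigotimes_{\tau\in\Phi}\textstyle\bigwedge^{j_\tau}W_\tau,\qquad 0\le j_\tau<n .$$
Otherwise we call admissible only the representation $W_\tau$ itself.

\begin{prop}\label{satake}
Let $A$ be of ball type and let $N$ be admissible. There are an extension $K'/K$ of bounded degree and an abelian variety $B$ over $K'$ of bounded dimension, with all its endomorphisms defined over $K'$, such that:
\begin{enumerate}
\item $\widetilde E\subset D=\End(B)\otimes\Q$, and for every $l$ the $G_{K'}$-module $V_lB$ is the twist of $N\otimes\Q_l$ by a character with values in $(\widetilde E\otimes\Q_l)^*$;
\item $D$ is unramified at $l$ if $l$ is unramified in $E$ and $\bS$ is quasi-split over $\Q_l$.
\end{enumerate}
\end{prop}
\begin{proof}
The space $N$ is a Hodge structure with an action of $\widetilde E$. Let $\iota:\widetilde E\to\C$ be an embedding. Exactly one of the spaces $W_\tau\otimes_\iota\C$ has two Hodge types, and one of these has multiplicity $1$. Hence $N\otimes_\iota\C$ has either one Hodge type or two adjacent ones. We can therefore choose a Hodge structure $N_0$ of rank one over $\widetilde E$ such that $N\otimes_{\widetilde E}N_0$ has only the types $(-1,0)$ and $(0,-1)$. Indeed, it suffices to prescribe the type of $N_0$ at one embedding from every conjugate pair.

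The characteristic functions of the CM types generate the group of integer-valued functions $m$ on the embeddings such that $m(\iota)+m(\overline\iota)$ is constant. So $N_0$ is a tensor product over $\widetilde E$ of first homology groups of abelian varieties with complex multiplication by $\widetilde E$, and of their duals. We fix one such variety for every CM type, over a number field $K_0$ depending only on $E$, and we put $K_1=KK_0$. Then $N\otimes N_0$ is the Betti realization of a motive $\mathcal M$ over $K_1$. This motive is cut out by endomorphisms and permutations in a tensor construction on abelian varieties. In particular $N\otimes N_0$ is polarizable. Choose in it a lattice whose completions are Galois stable. We obtain a complex abelian variety $B$ and an isomorphism $f:H_1(B,\Q)\to N\otimes N_0$ of Hodge structures which matches the lattices.

By Deligne's theorem \cite{Del}, the isomorphism $f$ is absolute Hodge. For $\sigma\in\mathrm{Aut}(\C/K_1)$, its conjugate $f^\sigma$ is thus an isomorphism of Hodge structures from $H_1(B^\sigma,\Q)$ to $N\otimes N_0$. It matches the lattices, as one sees on the \'etale components. So $f^{-1}f^\sigma$ comes from an isomorphism $B^\sigma\to B$. These isomorphisms form a descent datum. It is trivial over a finitely generated field of definition of $B$ and $f$, hence it is effective by Weil's theorem (see \cite[Theorem 1.1]{Mil}). For the resulting model over $K_1$, the map $f$ identifies $V_lB$ with the $l$-adic realization of $\mathcal M$ as Galois modules. All the endomorphisms of $B$ are defined over $K'=K_1(B[3])$ by \cite{Sil}. This proves (1).

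By Lemma \ref{hodge}, the derived Mumford--Tate group of $B$ is the image of $\bS$, which acts absolutely irreducibly on $N$ over $\widetilde E$. Hence $\widetilde E$ is its own commutant in $D$, and it contains the centre of $D$. If $\bS$ is quasi-split over $\Q_l$, so is the Mumford--Tate group of $B$. By highest weight theory, $D_l$ is then the commutant of a torus acting on the invariants of a maximal unipotent subgroup. So it is a product of matrix algebras over fields. These fields are unramified when $l$ is unramified in $E$, which proves (2).
\end{proof}

For every $l$ we fix a completion $L$ of $\widetilde E$ above $l$. An admissible $N$ gives a representation of $G_K$ over $L$. It contains a stable lattice $N_l$, obtained from $T_lA$ by the same tensor operations. We write $\overline N$ for the reduction of $N_l$, with scalars extended to $\overline\F_l$.

\begin{cor}\label{irr}
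Let $[K:\Q]\le d$, let $G\subset G_K$ be an open subgroup of index at most $m$, and let $N$ be admissible. The algebra generated by $G$ in $\End(N_l)$ contains $l^c\End(N_l)$, with $c=c(E,n,d,m,l)$. If $l$ exceeds a constant depending on $E$, $n$, $d$ and $m$, then $\overline N$ is an irreducible $G$-module, and $\bS$ has a reductive model over $\Z_l$ with $\bS(\Z_l)=S_l$.
\end{cor}
\begin{proof}
By Faltings' theorem, a Galois stable subspace of $V_lB\otimes\overline\Q_l$ is the image of an element of $\End(B)\otimes\overline\Q_l$, so it is stable under the Mumford--Tate group. By Lemma \ref{hodge} and Proposition \ref{satake}, it follows that $N_l\otimes L$ is absolutely irreducible under every open subgroup of $G_K$. A twist by a character does not change the algebra generated by a Galois group. The first assertion thus follows from Corollary \ref{algebra}, applied to $A$ or to the variety $B$ of Proposition \ref{satake}, over a field of degree bounded in terms of $E$, $n$, $d$ and $m$.

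Now let $l$ be sufficiently large. Corollary \ref{algebra} for $A$, whose endomorphism algebra is $E$, shows that $A[\lambda]$ is absolutely irreducible for every prime $\lambda\mid l$ of $E$. Hence the dual lattice of $T_lA$ is $\mathfrak aT_lA$ for a fractional ideal $\mathfrak a$ of $E\otimes\Q_l$, and $\mathfrak a=\overline{\mathfrak a}$. As $l$ is unramified in $E$, the ideal $\mathfrak a$ has a generator fixed by conjugation. After rescaling the form by this generator, $T_lA$ is self-dual. This gives the reductive model, and it shows that $\bS$ is quasi-split over $\Q_l$. By Proposition \ref{satake}(2), we can then take $c=0$ for every admissible $N$.
\end{proof}

We also record a consequence of the hypothesis on the signature. For embeddings $\tau:E\to\overline\Q_l$ and $\iota:K\to\overline\Q_l$, let $r(\iota,\tau)$ be the multiplicity of $\tau$ in $\Lie A\otimes_\iota\overline\Q_l$. It is also the multiplicity of the Hodge--Tate weight $1$ at $\iota$ in the $\tau$-component of $V_lA$. These numbers are invariant under simultaneous conjugation of $\iota$ and $\tau$. Therefore
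\begin{equation}\label{place}
\text{for every }\tau\text{ there is an }\iota\text{ with }\gcd(r(\iota,\tau),n)=1 .
\end{equation}

\section{The Galois image at large primes}

Let $G_l'$ be the closure of the commutator subgroup of $\rho_l(G_K)$. The Galois group acts by $E$-linear similitudes, so $G_l'\subset S_l$.

\begin{prop}\label{large}
Let $[K:\Q]\le d$ and let $l$ be large. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $A$ is of ball type and $n$ is even;
\item[(b)] $A$ is of ball type or of coprime type, $l$ is unramified in $K$, and $A$ is semistable at the places above $l$.
\end{itemize}
Then $G_l'=S_l$.
\end{prop}
\begin{proof}
Let $\Gamma$ be the image of $G_K$ in $\GL(A[l])$, and let $\Gamma^+$ be the subgroup generated by its elements of order $l$. By Corollary \ref{irr}, the group $\Gamma$ acts semisimply. Let $\bH\subset\bS_{\F_l}$ be the algebraic group generated by the one-parameter subgroups $t\mapsto\exp(t\log u)$, with $u\in\Gamma$ of order $l$. We use the following results of Nori and Serre, valid when $l$ is large in terms of $\dim A$ (\cite[Theorem B]{Nori}, \cite[Section 1]{Ser86}, see also \cite{Win}):
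\begin{itemize}
\item the group $\bH$ is semisimple;
\item the group $\Gamma^+$ contains all the elements of order $l$ of $\bH(\F_l)$;
\item over $\overline\F_l$, the group $\bH$ with its representation is the reduction of one of finitely many semisimple groups with a representation in characteristic $0$, and the irreducible constituents correspond.
\end{itemize}

We first show that $\bH$ is irreducible on every admissible $\overline N$. The group $\Gamma$ normalizes $\bH$, and a subgroup $\Gamma_1$ of bounded index acts on it by inner automorphisms. So, over $\overline\F_l$, the group $\Gamma_1$ lies in the product of $\bH$ and its centralizer in $\prod\GL(\overline W_\tau)$. Since $\Gamma_1$ is irreducible on $\overline W_\tau$, we can write $\overline W_\tau=X\otimes Y$, where $\bH$ acts irreducibly on $X$ and the centralizer acts on $Y$. The image of $\Gamma_1$ in $\mathrm{PGL}(Y)$ has order prime to $l$, because $\Gamma^+\subset\bH$. By Jordan's theorem, a subgroup of bounded index fixes a line in $Y$. Corollary \ref{irr} then forces $\dim Y=1$. Thus every element of $\Gamma_1$ is the product of an element of $\bH$ and of an element acting by a scalar on each $\overline W_\tau$. As $\Gamma_1$ is irreducible on $\overline N$, so is $\bH$.

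Let $\mathfrak h$ be the Lie algebra of the model of $\bH$ in characteristic $0$. It is also irreducible on all the admissible representations. We claim that it surjects onto $\mathfrak{sl}_n$ in the factor corresponding to each $\tau$. In case (a) this is Lemma \ref{lie}(2).

In case (b), choose $\iota$ as in (\ref{place}), and let $I$ be an inertia group at the place defined by $\iota$. Let $\theta$ be a fundamental character of $I$ of sufficiently divisible level $f$. By semistability and Raynaud's theorem \cite[Corollaire 3.4.4]{Ray}, the characters of $I$ on the semisimplification of $\overline W_\tau$ are
$$\chi_s=\theta^{\sum_{i=0}^{f-1}e_{s,i}l^i},\qquad e_{s,i}\in\{0,1\},\quad s=1,\dots,n .$$
The determinant of the $\tau$-component of $V_lA$ is a crystalline character. Its reduction on $I$ is $\theta^{\sum r_il^i}$, where the $r_i$ are its Hodge--Tate weights. One of them, say $r_{i_0}$, is $r(\iota,\tau)$. Comparing digits in base $l$, we get $\sum_se_{s,i_0}=r_{i_0}$.

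Let $\gamma\in\Gamma$ be a semisimple element of the image of $I$ which generates its tame quotient. A bounded power $\gamma^b$ lies in $\Gamma_1$. So it acts on $\overline W_\tau$ through a maximal torus $\mathbf T$ of the group generated by the image of $\bH$ and the scalars. We number the $n$ weights of $\mathbf T$ so that their values at $\gamma^b$ are the $\chi_s(\gamma)^b$. The lattice of linear relations among these weights is generated by vectors $(m_s)$ of bounded size. For each of them we have
$$b\sum_{i=0}^{f-1}\Big(\sum_sm_se_{s,i}\Big)l^i\equiv0\pmod{l^f-1}.$$
The coefficients of the powers of $l$ are bounded and $l$ is large, so they all vanish. Hence $(e_{s,i_0})_s$ is a cocharacter of $\mathbf T$. In characteristic $0$ it gives, up to a scalar, an idempotent of rank $r(\iota,\tau)$ in the image of $\mathfrak h$. The claim follows from Lemma \ref{lie}(1).

In both cases Lemma \ref{lie}(3) now gives $\dim\bH=\dim\bS$. Here we use that $\bigwedge^{n-1}W_\tau$ is the dual of $W_\tau$ as a representation of $\bS$, and that there is only one factor for the coprime type. So $\bH=\bS_{\F_l}$. As $\bS$ is simply connected, the group $\bS(\F_l)$ is perfect and generated by its elements of order $l$. Therefore $G_l'$ surjects onto $\bS(\F_l)$. For large $l$, a closed subgroup of $\bS(\Z_l)$ with this property is the whole group \cite[Theorem 1.3]{Vas}.
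\end{proof}

\section{The Galois image at a fixed prime}

\begin{prop}\label{fixed}
Let $A$ be of ball type or of coprime type, with $[K:\Q]\le d$. For every prime $l$, the index $[S_l:G_l']$ is bounded in terms of $E$, $n$, $d$ and $l$.
\end{prop}
\begin{proof}
After an extension of bounded degree, we may assume that $A$ is semistable. Suppose that the index tends to infinity along a sequence $A_i/K_i$. We pass to subsequences freely. Identify every $T_lA_i$ with $T=(\cO_E\otimes\Z_l)^n$, and let $\Gamma_i\subset\GL(T)$ be the Galois image. We may assume that the $\Gamma_i$ converge to a closed subgroup $\Gamma$. This means that, for every $k$, the groups $\Gamma_i$ and $\Gamma$ have the same image modulo $l^k$ when $i$ is large.

Let $\mathcal U\subset\GL(T)$ be a principal congruence subgroup and let $N$ be admissible. By Corollary \ref{irr}, the algebra generated by $\Gamma_i\cap\mathcal U$ contains $l^c\End(N_l)$, with $c$ independent of $i$. Reducing modulo $l^{c+1}$ and using Nakayama's lemma, we see that the same holds for $\Gamma\cap\mathcal U$. Hence $\Lie\Gamma$ is absolutely irreducible on every admissible representation.

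Let $F$ be the maximal real subfield of $E$. We rescale the skew-hermitian form $\psi_i$ of $A_i$ by an element of $(F\otimes\Q_l)^*$, so that its component at every prime of $F$ above $l$ is integral and primitive. This does not change $S_l$. We may assume that the $\psi_i$ converge to a form $\psi$, all of whose components are non-zero. The group $\Gamma$ preserves $\psi$ up to scalars, so $\psi$ is non-degenerate by irreducibility. A form close to a non-degenerate form is equivalent to it by a matrix close to the identity. We may thus assume that $\psi_i=\psi$ for all $i$, so that the groups $\bS_{\Q_l}$ and $S_l$ do not depend on $i$.

Fix $\tau$, and choose for every $i$ an embedding $\iota_i$ of $K_i$ as in (\ref{place}). There are finitely many extensions of $\Q_l$ of given degree. So we may assume that the closure $\mathcal F$ of $\iota_i(K_i)$ and the integer $r=r(\iota_i,\tau)$ do not depend on $i$. The Galois group of $\mathcal F$ is topologically finitely generated, so we may assume that its representations on $T_lA_i$ converge to a representation $\rho$. The image of $\rho$ is contained in $\Gamma$.

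A limit of semistable representations with Hodge--Tate weights in $\{0,1\}$ is again of this kind \cite{Liu}. The determinants on the $\tau$-component are crystalline characters, so their restrictions to inertia are determined by their weights. Hence the weight $1$ has multiplicity $r$ in the $\tau$-component of $\rho$. By Sen's theorem \cite{Sen}, the Hodge--Tate grading operator of $\rho$ belongs to $\Lie\Gamma\otimes\C_l$. It acts on the $\tau$-component as an idempotent of rank $r$. Since $\tau$ was arbitrary, parts (1) and (3) of Lemma \ref{lie} show that the derived algebra of $\Lie\Gamma$ is $\Lie\bS_{\Q_l}$.

It follows that the closure of the commutator subgroup of $\Gamma$ contains an open pro-$l$ subgroup $\mathcal V$ of $S_l$. The Frattini subgroup of $\mathcal V$ is open, and each of its finitely many cosets in $\mathcal V$ contains a product of commutators of elements of $\Gamma$. For large $i$, each coset then contains a product of commutators of elements of $\Gamma_i$. These products generate $\mathcal V$ topologically. So the index is at most $[S_l:\mathcal V]$ for large $i$, which is a contradiction.
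\end{proof}

\section{Proof of main results}

It remains to combine the different primes.

\begin{lem}\label{adelic}
Let $A$ be of ball type or of coprime type, with $[K:\Q]\le d$. Let $P$ be a set of primes, and suppose that $G_l'=S_l$ for every $l\in P$ with $l>l_0$. Then $i(A,P)$ is bounded in terms of $E$, $n$, $d$ and $l_0$.
\end{lem}
\begin{proof}
We may assume that $l_0$ is large. Let $G'\subset\prod_{l\in P}S_l$ be the closure of the commutator subgroup of $\rho_P(G_K)$. Its projection to $S_l$ is $G'_l$. Let $l_1\ge l_0$ exceed the order of $\GL(A[q])$ for every prime $q\le l_0$.

Let $l\in P$ with $l>l_1$. The finite simple quotients of $S_l=\bS(\Z_l)$ are groups $\mathrm{PSL}_n$ or $\mathrm{PSU}_n$ in characteristic $l$. None of them is a composition factor of $G_q'$ for a prime $q\ne l$ in $P$. Indeed, if $q\le l_0$ the order of $G_q'$ is prime to $l$. If $q>l_0$, the non-abelian composition factors of $G_q'=S_q$ are of Lie type in characteristic $q$. By Goursat's lemma, $G'$ contains the factor $S_l$.

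We are thus reduced to the case in which $P$ consists of primes $l\le l_1$. Let $G''$ be the subgroup of $G'$ of the elements congruent to the identity modulo every $l\in P$. Its index in $G'$ is bounded in terms of $l_1$ and $\dim A$. It is a closed subgroup of a product of pro-$l$ groups for distinct primes $l$, so it is the product of its projections. By Proposition \ref{fixed}, these projections have bounded index in the groups $S_l$.
\end{proof}

\begin{thm}\label{even}
Assume \textnormal{(BL)} and let $n$ be even. For every $d$ there is a constant $C=C(E,n,d)$ such that $i(A)\le C$ for every $A$ of ball type over a number field of degree at most $d$.
\end{thm}
\begin{proof}
By Proposition \ref{large}(a), we have $G_l'=S_l$ for all $l>l_0(E,n,d)$. We apply Lemma \ref{adelic} to the set of all primes.
\end{proof}

\begin{thm}\label{coprime}
Assume \textnormal{(BL)}. For every $d$ there is a constant $C=C(E,n,d)$ with the following property. Let $A$ be of ball type or of coprime type over a number field $K$ of degree at most $d$. Let $P$ be the set of primes unramified in $K$ above which $A$ is semistable. Then $i(A,P)\le C$. If $A$ is semistable everywhere, then $i(A)$ is bounded in terms of $E$, $n$ and $K$.
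\end{thm}
\begin{proof}
By Proposition \ref{large}(b), we have $G_l'=S_l$ for all $l\in P$ with $l>l_0(E,n,d)$. Lemma \ref{adelic} gives the first statement. For the second, we enlarge $l_0$ beyond the primes ramified in $K$, and we apply the Lemma to the set of all primes.
\end{proof}

\end{document}
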